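\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\title{Pointwise Bound for $\ell$-torsion in Class Groups:\\
A Short Proof for Nilpotent Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Wang proved a power saving for $\ell$-torsion in the class group of every
nilpotent extension whose Sylow subgroups are neither cyclic nor generalized
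quaternion. We give a short, effective proof. It applies the pigeonhole argument
of Ellenberg and Venkatesh once, in the top field, and uses no information on
zeros of $L$-functions. It covers every Galois group that, for each prime $p$
dividing its order, has more than one subgroup of order $p$.
\end{abstract}

\noindent\textbf{Key words.} $\ell$-torsion conjecture, nilpotent group, small
algebraic integers, non-split primes

\section{Introduction}
Write $\Cl_L$ for the class group of a number field $L$ and $D_L$ for the absolute
value of its discriminant. The background to this paper is the following
conjecture, which goes back to Brumer and Silverman \cite{BS96}.

\begin{conjecture}[$\ell$-torsion Conjecture]\label{conj}
Fix integers $n,\ell>1$. For all $\epsilon>0$, number fields $L$ of degree $n$
satisfy $|\Cl_L[\ell]|=O_{n,\ell,\epsilon}(D_L^{\epsilon})$.
\end{conjecture}

Landau's estimate for the class number \cite{Lan18} gives the \emph{trivial bound}
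$|\Cl_L[\ell]|=O_{n,\epsilon}(D_L^{1/2+\epsilon})$. A bound with a fixed exponent
below $1/2$ is called \emph{non-trivial}.

We recall some of what is known. Genus theory settles Conjecture \ref{conj} for
$\ell$-extensions \cite{KW22}. Under GRH, Ellenberg and Venkatesh \cite{EV07}
obtained a non-trivial bound for all $n$ and $\ell$. Unconditional non-trivial
bounds were found for $\ell=2$ \cite{BST20}, for $\ell=3$ in degree at most $4$
\cite{Pie05,HV06,EV07}, and for certain quadratic and cubic fields \cite{HB24}.
Lemke Oliver and Zaman \cite{LZ25} saved a power of $\log D_L$ for every field.
For results on average see, for example, \cite{EPW17,Wid18}.

Recent preprints establish a zero-free half-plane for Dirichlet $L$-functions
\cite{OAI26} and for all Dedekind zeta functions \cite{Liu26}. Such a half-plane
can take the place of GRH in \cite{EV07}, and then no condition on the Galois
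group is needed; see \cite{FSW26} for applications to class groups. That route
gives a stronger conclusion, but it rests on a far deeper theorem. We make no use
of it.

Our subject is Wang's theorem on nilpotent extensions. For a number field $k$, let
$\mathcal G_k(\ell)$ be the set of finite groups $G$ for which some $\delta>0$
satisfies
\begin{equation}\label{eqn:goal}
|\Cl_L[\ell]|=O_{k,G,\ell,\epsilon}\big(D_L^{1/2-\delta+\epsilon}\big)
\end{equation}
for all $\epsilon>0$ and all Galois extensions $L/k$ with group $G$. In the
language of \cite{Wan20}, we always take $G$ in its regular representation.

\begin{theorem}[\cite{Wan20}, Theorem 1.1 and Remark 1.2]\label{thm:main}
Let $k$ be a number field and $\ell>1$ an integer.
\begin{enumerate}
\item A $p$-group that is neither cyclic nor generalized quaternion lies in
$\mathcal G_k(\ell)$.
\item A nilpotent group lies in $\mathcal G_k(\ell)$ whenever all of its Sylow
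subgroups do.
\end{enumerate}
\end{theorem}

The original proof starts from the elementary abelian case, which is the main
result of \cite{Wan21}. It climbs a tower of ``forcing extensions'', using a
Chebotarev theorem of Linnik type at each step. For $p=2$ the tower must avoid
quaternion quotients, and this is arranged with descendant trees and Schur
multipliers. We need none of these ingredients. We prove the following statement
directly.

\begin{theorem}\label{thm:general}
Let $G\neq1$ be a finite group that has at least two subgroups of order $p$ for
every prime $p$ dividing $|G|$. Then $G\in\mathcal G_k(\ell)$ for all $k$ and all
$\ell>1$. In \eqref{eqn:goal} the implied constant is effective, and one may take
$$\delta=(33n^2\ell)^{-r-1},$$
where $n=|G|\,[k:\Q]$ and $r$ is the number of prime factors of $|G|$, counted
with multiplicity.
\end{theorem}

\begin{remark}
Theorem \ref{thm:general} already contains every nilpotent group without cyclic or
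quaternion Sylow subgroups. A separate argument (Lemma \ref{lem:transfer}) is
needed only for the conditional form of Theorem \ref{thm:main}(2), in which such
Sylow subgroups are allowed.
\end{remark}

The proof has two parts.
\begin{itemize}
\item We let $F$ be the subfield of $L$ generated by its small algebraic integers,
and choose the meaning of ``small'' so that $F\neq L$ does not grow when the bound
is raised to a large power. Then $D_F$ is small, and \emph{any} small prime of $L$
that is moved by $N=\Gal(L/F)$ can be used in the argument of \cite{EV07}. The
prime need not split completely.
\item Unramified primes have cyclic decomposition groups. So if $N$ is not cyclic,
it moves all of them. If $N$ is cyclic, an element of prime order outside $N$
gives an extension $F/E$ such that $N$ moves every unramified prime of $L$ above
an inert prime of $F/E$. There are enough inert primes, because otherwise
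$\zeta_F$ would be too close to $\zeta_E^{[F:E]}$, which has a pole of higher
order.
\end{itemize}

Several ideas here are borrowed. The pigeonhole argument is that of
\cite[Lemma 2.3]{EV07}. Its formulation through elements of small height follows
Widmer \cite{Wid18}, and the use of composite ideals follows Heath-Brown
\cite{HB24}. Bounding discriminants by heights goes back to Silverman
\cite{Sil84}. It was Wang's idea \cite{Wan21,Wan20} to distinguish subfields of
small and large discriminant, and to control splitting in $L$ by a Frobenius
element of prime order in a small subfield. Lemma \ref{lem:nonsplit} is a variant
of the problem of the least non-split prime \cite{VV00,Li12,Zam17}, and a contour
integral with a finite Euler product as correction also appears in \cite{LZ25}.
The main new step is the choice of the single field $F$, which replaces the
induction.

Section \ref{sec:EV} constructs $F$ and adapts the lemma of Ellenberg and
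Venkatesh to it. Section \ref{sec:primes} deals with non-split primes. Both
theorems are proved in section \ref{sec:proof}. We use no result of
\cite{Wan21,Wan20}.

\section{Notations}\label{sec:notation}
\noindent
$O_K$, $h_K$, $R_K$: the ring of integers, class number and regulator of $K$\\
$\kappa_K$: the residue of the Dedekind zeta function $\zeta_K(s)$ at $s=1$\\
$\Nm$: the absolute norm\\
$\|\alpha\|$: the largest absolute value of a conjugate of $\alpha$\\
$L_T$: the subfield of $L$ generated over $\Q$ by all $\alpha\in O_L$ with
$\|\alpha\|\le T$\\
$q$: a rational prime\\
$Z(S)$: the product $\prod_{q\in S}(1-q^{-1/2})^{-1}$, for a finite set $S$ of
rational primes

\medskip
All fields have degree at most $n$ over $\Q$. Implied constants are effective and,
unless stated otherwise, depend only on $n$, $\ell$ and $\epsilon$.

For $\beta\in K^\times$ put
$\lambda(\beta)=\big(\log|\sigma\beta|-[K:\Q]^{-1}\log|\Nm\beta|\big)_\sigma$,
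where $\sigma$ runs over the embeddings $K\to\mathbb C$. This vector lies in
$W_K=\{x: x_\sigma=x_{\bar\sigma},\ \sum_\sigma x_\sigma=0\}$, in which we measure
distance by the maximum norm. By Dirichlet's theorem,
$\Lambda_K=\lambda(O_K^\times)$ is a lattice in $W_K$ of covolume $\asymp R_K$.
Only finitely many algebraic integers of degree at most $n$ have $\|\alpha\|\le2$.
Hence there is a constant $c=c(n)\in(0,\log2]$ such that
\begin{equation}\label{eqn:short}
\text{every non-zero vector of $\Lambda_K$ has norm at least $c$.}
\end{equation}
In particular $R_K\gg1$. The class number formula and Landau's bound \cite{Lan18}
therefore give
\begin{equation}\label{eqn:cnf}
1\ll h_KR_K\asymp\kappa_KD_K^{1/2}\ll D_K^{1/2+\epsilon}.
\end{equation}
We also use the convexity bound \cite[Theorem 4]{Rad59} in the weak form
\begin{equation}\label{eqn:convex}
|\zeta_K(s)|\ll\big(D_K|s|^{[K:\Q]}\big)^{1/2}
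\qquad\big(\tfrac12\le\Re s\le2,\ |s-1|\ge\tfrac12\big).
\end{equation}

\section{Ellenberg--Venkatesh and Subfields}\label{sec:EV}
\subsection{The Subfield of Small Integers}
\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $L/k$ be a Galois extension with group $G\ne1$. Put $n=[L:\Q]$, let $r$ be the
number of prime factors of $|G|$ with multiplicity, and let $A>2n^2$. If $D_L$ is
large enough in terms of $k$, $n$ and $A$, then there is a
$T\ge D_L^{1/A^{r+1}}$ such that $F=L_T$ is Galois over $k$ and
$$k\subseteq F\subsetneq L,\qquad L_{T^A}=F,\qquad D_F\ll T^{2n^2}.$$
\end{lemma}
\begin{proof}
For $T\ge1$, let $V_j$ be the $\Q$-span of the products of at most $j$ elements
$\alpha\in O_L$ with $\|\alpha\|\le T$. Counting dimensions, $V_j=V_{j+1}$ for
some $j<n$. Then $V_j$ is a ring, so it equals $L_T$. Thus $L_T$ has a $\Q$-basis
of algebraic integers $\omega$ with $\|\omega\|\le T^n$. The discriminant of this
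basis is a non-zero multiple of $D_{L_T}$, so Hadamard's inequality gives
$$D_{L_T}\le n^nT^{2n^2}.$$

Put $T_j=D_L^{1/A^j}$. When $D_L$ is large, the last inequality shows that
$L_{T_1}\ne L$, and $L_{T_{r+1}}$ contains a fixed integral generator of $k$. So
$$L\supsetneq L_{T_1}\supseteq L_{T_2}\supseteq\dots\supseteq L_{T_{r+1}}\supseteq k.$$
Since $[L:k]$ has only $r$ prime factors, $L_{T_j}=L_{T_{j+1}}$ for some
$1\le j\le r$. Take $T=T_{j+1}$. The field $L_T$ is Galois over $k$ because $G$
preserves $O_L$ and $\|\cdot\|$.
\end{proof}

\subsection{The Pigeonhole Argument}
The next lemma is the argument of \cite[Lemma 2.3]{EV07}, with the field $L_T$
kept in the statement.

\begin{lemma}[Separation Lemma]\label{lem:EV}
Let $[L:\Q]=n$ and $X\ge1$. Let $\fa_1,\dots,\fa_M$ be ideals of $O_L$, each
containing a positive integer at most $X$. Suppose that for $i\ne j$ the
fractional ideal $(\fa_i\fa_j^{-1})^\ell$ has no generator in $L_{2X^{2\ell}}$.
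Then
$$M\cdot|\Cl_L[\ell]|\ll D_L^{1/2+\epsilon}.$$
\end{lemma}
\begin{proof}
The ideals $\fa_i^\ell$ fall into at most $h_L/|\Cl_L[\ell]|$ ideal classes. By
\eqref{eqn:cnf} it suffices to show that each class receives $O(R_L)$ indices $i$.
Fix an ideal $\mathfrak b$ in one class, and write $\fa_i^\ell=\beta_i\mathfrak b$
for the indices in that class.

Suppose that $\lambda(\beta_i)$ and $\lambda(\beta_j)$, with $i\neq j$, are within
$\log2$ of each other in $W_L/\Lambda_L$. Then for some unit $u$, the generator
$\alpha=u\beta_i/\beta_j$ of $(\fa_i\fa_j^{-1})^\ell$ satisfies
$$\|\alpha\|\le2|\Nm\alpha|^{1/n}\le2(\Nm\fa_i)^{\ell/n}\le2X^\ell.$$
Take a positive integer $m\le X$ in $\fa_j$. Then $m^\ell\alpha\in O_L$ and
$\|m^\ell\alpha\|\le2X^{2\ell}$. So $\alpha\in L_{2X^{2\ell}}$, contrary to the
hypothesis.

The open balls of radius $c/2$ about the points $\lambda(\beta_i)$ are therefore
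disjoint in $W_L/\Lambda_L$, and by \eqref{eqn:short} each has volume $\gg1$. The
torus has volume $\asymp R_L$, so there are $O(R_L)$ of them.
\end{proof}

\subsection{Transfer from a Subfield}
The following lemma is used only for Theorem \ref{thm:main}(2). It is a version of
the relative class number estimate in \cite[section 3.1]{Wan20}.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
If $L/K$ is Galois with solvable group, then
$$\frac{|\Cl_L[\ell]|}{D_L^{1/2}}\ll D_L^{\epsilon}\cdot\frac{|\Cl_K[\ell]|}{D_K^{1/2}}.$$
\end{lemma}
\begin{proof}
We may assume that $L/K$ is cyclic. By class field theory the image of the norm
map $\Cl_L\to\Cl_K$ has index at most $[L:K]$, so its kernel has order
$\ll h_L/h_K$. With \eqref{eqn:cnf} this gives
$$\frac{|\Cl_L[\ell]|}{|\Cl_K[\ell]|}\ll\frac{h_L}{h_K}
\asymp\frac{\kappa_L}{\kappa_K}\cdot\frac{R_K}{R_L}\cdot\frac{D_L^{1/2}}{D_K^{1/2}}.$$
Here $\kappa_L/\kappa_K=\prod_{\chi\ne1}L(1,\chi)$, over the characters of
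$\Gal(L/K)$. The convexity bound
$|L(1,\chi)|\ll(D_K\Nm\mathfrak f_\chi)^\epsilon$ \cite[Theorem 5]{Rad59}, where
$\mathfrak f_\chi$ is the conductor, and the conductor-discriminant formula give
$\kappa_L/\kappa_K\ll D_L^\epsilon$.

It remains to see that $R_L\gg R_K$; a much stronger result is in \cite{FS99}. The
relative norm induces the linear map $\nu:W_L\to W_K$ that sums the coordinates
above each embedding of $K$. It sends $\Lambda_L$ onto a subgroup of finite index
in $\Lambda_K$. So
$R_L\asymp\covol(\Lambda_L\cap\ker\nu)\cdot\covol(\nu\Lambda_L)$. The first factor
is $\gg1$ by \eqref{eqn:short}, and the second is $\gg R_K$.
\end{proof}

\section{Non-split Primes}\label{sec:primes}
We measure a set $S$ of primes by $Z(S)=\sum m^{-1/2}$, where $m$ runs over the
\emph{$S$-numbers}, the positive integers whose prime factors all lie in $S$. The
first lemma takes the place of the Chebotarev density theorem.

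\begin{lemma}\label{lem:nonsplit}
Let $F/E$ be a Galois extension of prime degree $p$, with $[F:\Q]\le n$. Let
$Y\ge1$ and let $S$ be a finite set of rational primes. Suppose that for every
$q\le Y$ outside $S$, all primes of $E$ above $q$ split completely in $F$. Then
$$Z(S)^{4n}\gg Y^{1/2}/D_F.$$
\end{lemma}
\begin{proof}
Write $Z=Z(S)$. Let $P(s)$ be the product over $q\in S$ of the Euler factors of
$\zeta_F(s)/\zeta_E(s)^p$ at $q$. Each of these is a product of at most $2n$ terms
$(1-q^{-as})^{\pm1}$ with $a\ge1$. Hence $P$ is holomorphic for $\Re s>0$, and
$$Z^{-2n}\le|P(s)|\le Z^{2n}\qquad(\Re s\ge\tfrac12).$$
The Euler products $P\zeta_E^p$ and $\zeta_F$ have the same factor at every
$q\le Y$. So the Dirichlet series of their difference has no terms $m^{-s}$ with
$m\le Y$, and $(P(s)\zeta_E(s)^p-\zeta_F(s))Y^s$ is bounded for $\Re s\ge2$.
Closing the contour to the right, we find
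$$\frac1{2\pi i}\int_{\Re s=2}\big(P(s)\zeta_E(s)^p-\zeta_F(s)\big)\,Y^s\,
\frac{(s-1)^{p-1}}{s^{2n+1}}\,ds=0.$$
Now move the line to $\Re s=1/2$, as \eqref{eqn:convex} permits. The factor
$(s-1)^{p-1}$ cancels the pole of $\zeta_F$ and leaves a simple pole from
$\zeta_E^p$, with residue $P(1)\kappa_E^pY$. Since $D_E^p\le D_F$ and $p\le n$,
the bound \eqref{eqn:convex} shows that the integrand on the new line is
$\ll Z^{2n}D_F^{1/2}Y^{1/2}|s|^{-2}$. Also
$\kappa_E^p\gg D_E^{-p/2}\ge D_F^{-1/2}$ by \eqref{eqn:cnf}. Therefore
$$Z^{-2n}D_F^{-1/2}\,Y\ll P(1)\kappa_E^pY\ll Z^{2n}D_F^{1/2}\,Y^{1/2}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:count}
Let $Y\geq 1$, let $S$ be a set of primes at most $Y$, and let $M$ be the number
of $S$-numbers up to $Y^2$. Then $M\ge\frac12\min\{Z(S),Y^{1/2}\}$.
\end{lemma}
\begin{proof}
The $S$-numbers $m\le Y$ contribute at most $M$ to $Z(S)$. Every larger $S$-number
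has a divisor in $(Y,Y^2]$, namely its least divisor exceeding $Y$. Hence
$Z(S)\le M+MY^{-1/2}Z(S)$, and one of the two terms on the right is at least
$Z(S)/2$.
\end{proof}

\section{$\ell$-torsion in Class Groups of Galois Extensions}\label{sec:proof}
\subsection{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $L/k$ be Galois with group $G$, and put $A=33n^2\ell$, so that
$\delta=A^{-r-1}$. By the trivial bound we may assume that $D_L$ is large in terms
of $k$, $G$ and $\ell$. Take $T\ge D_L^\delta$ and $F$ from Lemma \ref{lem:gap}.
Then $N=\Gal(L/F)$ is a non-trivial normal subgroup of $G$. With $Y=T^{8n^2}$ we
have
\begin{equation}\label{eqn:Y}
D_F\ll Y^{1/4},\qquad L_{2Y^{4\ell}}\subseteq L_{T^A}=F.
\end{equation}
Let $S$ be the set of primes $q\le Y$ that lie below some prime $\fP_q$ of $L$ not
fixed by $N$. Let $M$ be the number of $S$-numbers up to $Y^2$.

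\medskip\noindent\textbf{Step 1: a saving of $M$.}
To each $S$-number $m\le Y^2$ attach the ideal
$\fa_m=\prod_{q\in S}\fP_q^{\ord_q(m)}$, which contains $m$. If $m\ne m'$, choose
$q$ with $\ord_q(m)\ne\ord_q(m')$. Then $\fP_q$ is the only prime above $q$ in the
factorization of $(\fa_m\fa_{m'}^{-1})^\ell$. So this ideal is not fixed by $N$,
and it has no generator in $F$. By \eqref{eqn:Y} and Lemma \ref{lem:EV} with
$X=Y^2$,
\begin{equation}\label{eqn:saving}
|\Cl_L[\ell]|\ll D_L^{1/2+\epsilon}/M.
\end{equation}

\noindent\textbf{Step 2: $M$ is large.}
Let $S'$ consist of $S$ and the primes dividing $D_L$. If $q\le Y$ is not in $S'$,
then every prime of $L$ above $q$ is unramified and fixed by $N$. Its
decomposition group is thus \emph{cyclic and contains $N$}. We deduce that
$Z(S')\gg T$.

If $N$ is not cyclic, there is no such $q$. So
$Z(S')\ge\sum_{m\le Y}m^{-1/2}\gg Y^{1/2}\ge T$.

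If $N$ is cyclic, choose a prime $p$ dividing $|N|$. As $N$ has only one subgroup
of order $p$, the hypothesis on $G$ provides an element $g\notin N$ of order $p$.
The group $H=\langle g\rangle N$ contains $N$ with index $p$. It has two subgroups
of order $p$, so it is not cyclic. Put $E=L^H$. For $q\le Y$ outside $S'$, the
decomposition group in $H$ of any prime above $q$ is cyclic and contains $N$, so
it equals $N$. This says that all primes of $E$ above $q$ split completely in $F$.
Lemma \ref{lem:nonsplit} and \eqref{eqn:Y} give
$Z(S')\gg Y^{1/(16n)}=T^{n/2}\ge T$.

Each prime dividing $D_L$ contributes a factor less than $4$ to $Z(S')$, so
$Z(S)\gg TD_L^{-\epsilon}$. By Lemma \ref{lem:count},
$M\gg TD_L^{-\epsilon}\ge D_L^{\delta-\epsilon}$. Now \eqref{eqn:saving} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite $p$-group with exactly one subgroup of order $p$ is cyclic or generalized
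quaternion \cite[Theorem 12.5.2]{Hal59}. So (1) is a case of Theorem
\ref{thm:general}.

For (2), write $G=G_1\times\dots\times G_t$ as the product of its Sylow subgroups,
and suppose that each $G_i$ satisfies \eqref{eqn:goal} with saving $\delta_i$. A
Galois extension $L/k$ with group $G$ is a compositum of linearly disjoint Galois
extensions $K_i/k$ with groups $G_i$. The rings $O_{K_i}$ generate an order of
$L$, and comparing discriminants gives $D_L\le\prod_iD_{K_i}^{[L:K_i]}$. Hence
$D_{K_i}\ge D_L^{1/(t|G|)}$ for some $i$. Lemma \ref{lem:transfer} for $L/K_i$
then gives
$$|\Cl_L[\ell]|\ll_{k,G,\ell,\epsilon}D_L^{1/2+\epsilon}D_{K_i}^{-\delta_i}
\le D_L^{1/2-\delta_i/(t|G|)+\epsilon}.$$
So \eqref{eqn:goal} holds for $G$ with $\delta=\min_i\delta_i/(t|G|)$. The
constant is effective whenever the constants for the $G_i$ are.
\end{proof}

\subsection{Discussion on the Hypothesis}
The hypothesis on $G$ was used once, to find the element $g$. In a cyclic or
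quaternion $p$-group, the unique subgroup of order $p$ lies in every non-trivial
subgroup. If $N$ is that subgroup, the only unramified primes it moves are those
that split completely in $L/k$, and the argument does not produce such primes.

Nilpotency played no part in Theorem \ref{thm:general}. For instance, the theorem
applies to every group with no normal subgroup of prime order, including the
non-abelian simple groups and the symmetric groups on at least four letters. We do
not claim that all of these cases are new. Non-abelian analogues of \cite{Wan21}
were announced in \cite{CFGLW22}, and the approach through \cite{Liu26} has no
restriction on $G$.

\subsection{On $\delta$}
Theorem \ref{thm:main} asserts only that a positive saving exists, and we have
chosen the parameters for brevity. For $k=\Q$ and $|G|=p^a$ our value is
$\delta=(33p^{2a}\ell)^{-a-1}$. This is smaller than the saving computed for odd
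$p$ in \cite[section 5.3]{Wan20}.

\end{document}
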